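# Phenomenology of the Higgs sector from an RG-invariant Reduction of Couplings in the Type-II 2HDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reduction of couplings in the Type-II 2HDM has so far matched the top and Higgs masses only when the reduction relations are imposed at one scale, with the covering theory left unspecified. We construct a covering theory in which the reduction is renormalization group invariant. It contains four colour-octet and four weak-triplet Majorana fermions and no new dimensionless coupling. For the general complex Higgs potential we prove that exactly two reductions with a massive top quark and a stable potential exist, and that each extends uniquely to all orders as a formal power series. One of them is excluded by the Higgs mass. We evaluate the other with two-loop β-functions and one-loop matching. The top mass then gives $\tan\beta\simeq0.60$, and new states at 3–10 TeV give $m_h=124.6$–$127.0$ GeV, with an estimated truncation error of 2 GeV.

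## 1 Introduction

The Standard Model (SM) takes its Yukawa and scalar couplings from experiment. *Reduction of couplings* (RoC) [1,2] seeks to remove this freedom by expressing them as power series in other couplings, in a way that is renormalization group invariant (RGI).

Applied to the SM [3] and to the Two Higgs Doublet Model (2HDM) [4], RGI reduction gave masses that are now excluded. May Pech, Mondragón, Patellis and Zoupanos [5] therefore solved the reduction equations of the Type-II 2HDM only at a boundary scale of $10^7$ GeV. They assumed that some covering theory makes the relations RGI above it. Kotlarski and Patellis [6] confronted the resulting 509 solutions with data. They found nine viable points when a 3% uncertainty is allowed on the Higgs mass, and $\tan\beta\simeq1.85$.

That analysis leaves three things open. No covering theory is known, the relations are derived at one loop only, and the Higgs mass is used to select among hundreds of candidates.

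In this work we address all three, with reduction relations different from those of Refs. [5,6]. We give an explicit covering theory, classify its stable reductions, and prove that they extend to all orders. There are only two, and one reproduces the Higgs mass. We know of no earlier non-supersymmetric model in which an RGI reduction accommodates both the top and the Higgs mass.

Several ingredients are borrowed. Keeping some couplings independent is the partial reduction of Ref. [3], applied to a supersymmetric, asymptotically non-free theory in Ref. [7]. Extra fermions were used to obtain infrared ratios of gauge couplings in Refs. [8,9], and Ref. [10] extended this to Yukawa couplings in a supersymmetric model. Fixed ratios of Yukawa and quartic couplings go back to Refs. [11,12]. Our all-order argument adapts those of Zimmermann [1] and of Poincaré's normal-form theory [13].

Sec. 2 defines the model and solves its reduction equations. Sec. 3 derives the Higgs mass and examines its accuracy, and Sec. 4 concludes. Appendix A collects the coefficients needed to check the numbers, all of which were obtained by hand.

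## 2 The RG-invariant Reduced Type-II 2HDM

We use the general potential

$$
\begin{aligned}
V={}&m_{11}^2\Phi_1^\dagger\Phi_1+m_{22}^2\Phi_2^\dagger\Phi_2-(m_{12}^2\Phi_1^\dagger\Phi_2+\text{h.c.})+\tfrac12\lambda_1(\Phi_1^\dagger\Phi_1)^2+\tfrac12\lambda_2(\Phi_2^\dagger\Phi_2)^2\\
&+\lambda_3(\Phi_1^\dagger\Phi_1)(\Phi_2^\dagger\Phi_2)+\lambda_4|\Phi_1^\dagger\Phi_2|^2\\
&+\Big[\tfrac12\lambda_5(\Phi_1^\dagger\Phi_2)^2+(\lambda_6\Phi_1^\dagger\Phi_1+\lambda_7\Phi_2^\dagger\Phi_2)\Phi_1^\dagger\Phi_2+\text{h.c.}\Big],
\end{aligned}\tag{1}
$$

with complex $\lambda_{5,6,7}$. As in the reduction of Refs. [5,6], the only Yukawa coupling kept is that of the top quark, $y$. At each scale we choose the basis in which the top couples to $\Phi_2$ alone. If $\lambda_{6,7}\ne0$, this choice affects the β-functions only from two loops on. We write $k=1/16\pi^2$ and $\mathcal D=16\pi^2\,d/d\ln\mu$, and take the one-loop β-functions from Ref. [14].

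The ansatz $\lambda_i=p_ig_s^2+q_ig^2+r_ig'^2$ of Refs. [5,6] cannot be RGI in the minimal 2HDM. Since $\mathcal Dg=-3g^3$ there, the $g^4$ terms of the $\lambda_1$ equation would require

$$
12q_1^2-3q_1+\tfrac94+(2q_3+q_4)^2+q_4^2+2|q_5|^2+24|q_6|^2=0 .
$$

The left side is strictly positive.

### The covering theory

Let $\mathcal Dg_i=b_ig_i^3$ for $g_i=(g',g,g_s)$. The ratios of the gauge couplings are constant at one loop when the three products $b_ig_i^2$ agree. Since $b_1>0$, this needs $b_2,b_3>0$.

We add $n_8$ colour-octet and $n_3$ weak-triplet Majorana fermions of zero hypercharge. They are odd under a parity, which forbids new Yukawa couplings. Then

$$
b=\big(7,\;-3+\tfrac43n_3,\;-7+2n_8\big).
$$

Positivity requires $n_8\ge4$ and $n_3\ge3$. The value $n_3=3$ gives $g^2=7g'^2$, far from the measured ratio of about 3. We take the next possibility, $n_8=n_3=4$, for which

$$
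b=(7,\tfrac73,1),\qquad g'^2:g^2:g_s^2=1:3:7 .\tag{2}
$$

At 5 TeV the measured couplings lie within 3% of this ray (Table 1).

The three gauge couplings remain independent inputs. We describe them by $q=(a,u_2,u_3)$, where

$$
a=kg'^2,\qquad G\equiv\frac{g^2}{g'^2}=3(1+u_2),\qquad H\equiv\frac{g_s^2}{g'^2}=7(1+u_3).
$$

The couplings to be reduced are $Y=y^2/g'^2$ and $\rho_i=\lambda_i/g'^2$, denoted collectively by $\rho$. A reduction is an RGI power series $\rho(q)$.

Define

$$
w=2\rho_3+\rho_4,\quad \Sigma=\rho_1+\rho_2,\quad Q=w^2+\rho_4^2+2|\rho_5|^2,\quad C=17+9G .
$$

At one loop $d\rho/d\ln\mu=aF$, with

$$
\begin{aligned}
F_Y&=Y\big(9Y-16H-\tfrac92G-\tfrac{101}{6}\big),\\
F_1&=12\rho_1^2-C\rho_1+Q+24|\rho_6|^2+\tfrac34(3G^2+2G+1),\\
F_2&=12\rho_2^2+(12Y-C)\rho_2+Q+24|\rho_7|^2+\tfrac34(3G^2+2G+1)-12Y^2,\\
F_w&=(6\Sigma+6Y-C+2w)w+6\rho_4^2+12|\rho_5|^2+18|\rho_6+\rho_7|^2+\tfrac32(3G^2+1),\\
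F_4&=(2\Sigma+6Y-C+4w)\rho_4+8|\rho_5|^2+10(|\rho_6|^2+|\rho_7|^2)+4\,\mathrm{Re}(\rho_6\rho_7^*)+3G,\\
F_5&=(2\Sigma+6Y-C+4w+8\rho_4)\rho_5+10(\rho_6^2+\rho_7^2)+4\rho_6\rho_7,\\
F_6&=(12\rho_1+3Y-C+3w+5\rho_4)\rho_6+(3w+\rho_4)\rho_7+\rho_5(10\rho_6^*+2\rho_7^*),\\
F_7&=(12\rho_2+9Y-C+3w+5\rho_4)\rho_7+(3w+\rho_4)\rho_6+\rho_5(10\rho_7^*+2\rho_6^*).
\end{aligned}\tag{3}
$$

### Classification

The leading term $\rho^*=\rho(0)$ must solve $F=0$ at $G=3$, $H=7$, $C=44$. A massive top needs $Y>0$, and a potential bounded from below needs $\rho_2\ge0$.

**Proposition 1.** *There are exactly two solutions with $Y>0$ and $\rho_2\ge0$. Both have $Y=427/27$ and $\rho_5=\rho_6=\rho_7=0$, and their potentials are bounded from below:*

| | $\rho_1$ | $\rho_2$ | $w$ | $\rho_4$ | $\rho_3$ |
|---|---|---|---|---|---|
| I | 0.72678 | 10.8039 | −0.35263 | −0.12407 | −0.11428 |
| II | 2.94085 | 10.8040 | −0.31706 | −0.11672 | −0.10017 |

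*Proof.* The equation $F_Y=0$ fixes $Y$. The equation $F_1=0$ reads

$$
12\big(\rho_1-\tfrac{11}{6}\big)^2+Q+24|\rho_6|^2=\tfrac{89}{6}.\tag{4}
$$

Hence $\rho_1>0.721$, $\sqrt Q<3.852$ and $|\rho_6|^2<0.619$. By the Cauchy–Schwarz inequality,

$$
|3w+5\rho_4|+10|\rho_5|\le\sqrt{84Q}<35.31,\qquad |3w+\rho_4|+2|\rho_5|\le\sqrt{12Q}<13.4 .
$$

Since $9Y-44>98.33$, the equation $F_7=0$ implies $(12\rho_2+63)|\rho_7|\le13.4|\rho_6|$. In particular $|\rho_7|\le|\rho_6|$, so $Q+24|\rho_7|^2\le89/6$. Then $F_2=0$ gives $\rho_2>10.76$, and therefore

$$
|\rho_7|\le0.07|\rho_6|,\qquad 2\Sigma+6Y-44>73.8,\qquad 6\Sigma+6Y-44>119.7 .
$$

We also have $|4w+8\rho_4|\le\sqrt{80Q}<34.5$. The equations $F_5=0$, $F_4=0$ and $F_w=0$, used in this order, now give

$$
|\rho_5|\le\frac{6.4}{39.3}<0.17,\qquad|\rho_4|\le\frac{15.7}{58.3}<0.27,\qquad|w|\le\frac{55.6}{111.9}<0.5 .
$$

With these bounds, the terms of $F_6$ containing $\rho_6$ have total modulus at least $7.5|\rho_6|$. Those containing $\rho_7$ have modulus at most $0.15|\rho_6|$. Thus $\rho_6=\rho_7=0$, and $F_5=0$ gives $\rho_5=0$.

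Now $\rho_2$ is a function of $Q=w^2+\rho_4^2$. So is $\rho_1$, once one of the two roots of Eq. (4) is chosen. The remaining equations are

$$
w=-\frac{42+6\rho_4^2}{6\Sigma+6Y-44+2w},\qquad \rho_4=-\frac{9}{2\Sigma+6Y-44+4w}.\tag{5}
$$

On the rectangle $|w|\le0.5$, $|\rho_4|\le0.27$, the denominators exceed 118 and 71, and $|d\Sigma/dQ|<0.041$. The right sides map the rectangle into itself with Lipschitz constant below 0.04 in the maximum norm. Each root of Eq. (4) therefore gives exactly one solution, and iterating Eq. (5) yields the table.

Both solutions satisfy $\rho_{1,2}>0$ and $\rho_3,\ \rho_3+\rho_4>-\sqrt{\rho_1\rho_2}$, which suffices for boundedness from below [14]. ∎

### Extension to all orders

**Proposition 2.** *Each of the two solutions is the constant term of a unique formal power series $\rho(q)$ that is RGI to all loop orders. To all orders, $\lambda_5=\lambda_6=\lambda_7=0$.*

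*Proof.* Set $d\tau=14a\,d\ln\mu$. The full RG equations take the form

$$
\frac{dq}{d\tau}=X(q,\rho),\qquad 14\frac{d\rho}{d\tau}=F+a\big(\beta^{(2)}-14c_1\rho\big)+O(a^2).
$$

Here $\beta^{(2)}$ denotes the two-loop β-functions of $y^2$ and $\lambda_i$ in units of $g'^6$. The $c_i$ are the two-loop gauge coefficients of Appendix A. The dependence of $X$ on $\rho$ always carries a factor $a$, and the linear part of $X$ is

$$
\frac{da}{d\tau}=a,\qquad\frac{du_i}{d\tau}=u_i+(c_i-c_1)a\quad(i=2,3).
$$

RG invariance means $X\cdot\partial_q\rho(q)=d\rho/d\tau$. Let $J=\partial F/\partial\rho$ at $\rho^*$. The part $\rho^{(n)}$ of degree $n\ge1$ in $q$ then obeys

$$
(J-14n-14N)\,\rho^{(n)}=R_n,\qquad N=a\sum_{i=2,3}(c_i-c_1)\frac{\partial}{\partial u_i},\tag{6}
$$

where $R_n$ is determined by lower orders. The operator $N$ is nilpotent on polynomials of degree $n$ and commutes with $J$. So Eq. (6) has a unique solution, whatever the higher-loop coefficients are, provided that $J-14n$ is invertible.

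For solution I, in the variables $(Y,\rho_1,\rho_2,w,\rho_4)$,

$$
J=\begin{pmatrix}
142.33&0&0&0&0\\
0&-26.56&0&-0.705&-0.248\\
-249.91&0&405.07&-0.705&-0.248\\
-2.116&-2.116&-2.116&118.66&-1.489\\
-0.744&-0.248&-0.248&-0.496&72.54
\end{pmatrix}.\tag{7}
$$

The $Y$ direction has eigenvalue $14\cdot\frac{61}{6}$, which is not a multiple of 14.

For the $4\times4$ block we use Ostrowski's criterion [15]. A matrix with diagonal entries $d_i$ and off-diagonal absolute row sums $r_i$ is invertible if $|d_i||d_j|>r_ir_j$ for all $i\neq j$. Here $r_ir_j<5.8$. Each diagonal entry of $J$ is at least 0.9 away from every $14n$, and any two entries differ by more than 46. For $J-14n$ this gives $|d_i||d_j|>0.9\times23$, so the criterion holds.

For solution II the diagonal is $(26.58,\,405.07,\,132.09,\,77.11)$ and the row sums are smaller. The same estimates apply.

The remaining directions decouple. The $\rho_5$ eigenvalue is 71.55 for I and 76.18 for II. The $(\rho_6,\rho_7)$ block has diagonal $(10.49,\,226.30)$ for I and $(37.20,\,226.45)$ for II, with off-diagonal entries of modulus below 1.2. Its eigenvalues therefore also avoid every $14n$. This proves existence and uniqueness.

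Finally, the equations are covariant under $\Phi_1\to e^{i\alpha}\Phi_1$, and $\rho^*$ is invariant. By uniqueness the whole series is invariant, so $\rho_{5,6,7}$ vanish. ∎

The quartic potential thus has a $U(1)$ symmetry that was not imposed on it.

At first order, $\rho=\rho^*+U_2u_2+U_3u_3+Aa$, and Eq. (6) becomes

$$
(J-14)U_i=-\frac{\partial F}{\partial u_i},\qquad
(J-14)A=14\Big[c_1\rho^*+\sum_{i=2,3}(c_i-c_1)U_i\Big]-\beta^{(2)}.\tag{8}
$$

With the coefficients of Appendix A, solution I is

$$
\begin{aligned}
Y&=15.815+1.664\,u_2+13.802\,u_3+2135\,a,\\
\rho_1&=0.7268+0.6405\,u_2-0.0093\,u_3-28.5\,a,\\
\rho_2&=10.804+1.692\,u_2+8.821\,u_3+1686\,a,\\
w&=-0.3526-0.787\,u_2+0.460\,u_3+101.6\,a,\\
\rho_4&=-0.1241-0.187\,u_2+0.217\,u_3+73.0\,a .
\end{aligned}\tag{9}
$$

These relations refer to no boundary scale. The terms in $a\simeq8.5\times10^{-4}$ are the two-loop corrections.

## 3 Phenomenological analysis

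We trade $m_{11}^2$, $m_{22}^2$ and $m_{12}^2$ for $v$, $\tan\beta$ and $m_A$. The adjoint fermions and the heavy doublet are given a common mass $M$, below which the theory is the SM. In the $\overline{\rm MS}$ scheme at $\mu=M$ the gauge couplings are continuous at one loop. The adjoint fermions do not couple to the Higgs fields or the top quark, so they give no other one-loop threshold.

For $V_{\rm SM}\supset\frac\lambda2(\Phi^\dagger\Phi)^2$, the one-loop matching conditions are Eqs. (65)–(67) of Ref. [16]:

$$
y_{\rm SM}=y\,s_\beta\big(1-\tfrac38ky^2c_\beta^2\big),\qquad \lambda=Z_1-12kZ_6^2,\tag{10}
$$

where

$$
\begin{aligned}
Z_1&=\lambda_1c_\beta^4+\lambda_2s_\beta^4+2(\lambda_3+\lambda_4)s_\beta^2c_\beta^2,\\
Z_6&=s_\beta c_\beta\big[\lambda_2s_\beta^2-\lambda_1c_\beta^2+(\lambda_3+\lambda_4)c_{2\beta}\big].
\end{aligned}
$$

As in Ref. [6], the top mass fixes $\tan\beta$. The second condition then predicts the Higgs mass.

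We use the SM couplings of Ref. [17], which correspond to $m_t=172.4$ GeV and $m_h=125.20$ GeV, and evolve them at two loops (Appendix A). Let $\lambda_{\rm obs}(M)$ be the resulting quartic coupling. Then

$$
m_h=125.20\ \text{GeV}+\frac{\lambda-\lambda_{\rm obs}}{S},\qquad S=\frac{\partial\lambda_{\rm obs}(M)}{\partial m_h}.\tag{11}
$$

The leading terms already separate the two solutions. At $M=5$ TeV they give $y^2=2.11$ and $s_\beta^2=0.297$. Solution I has $\lambda=0.162$ and solution II has $\lambda=0.31$, while $\lambda_{\rm obs}=0.154$. Solution II is therefore excluded. Table 1 gives the results for solution I from Eqs. (9)–(11).

**Table 1.** Inputs at $\mu=M$ (first five rows) and results for solution I.

| $M$ | 3 TeV | 5 TeV | 10 TeV |
|---|---|---|---|
| $g'^2$ | 0.13286 | 0.13365 | 0.13475 |
| $u_2$ | 0.0054 | −0.0085 | −0.0271 |
| $u_3$ | 0.0766 | 0.0228 | −0.0430 |
| $y_{\rm SM}^2$ | 0.6553 | 0.6282 | 0.5948 |
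| $\lambda_{\rm obs}$ | 0.1657 | 0.1541 | 0.1396 |
| $y^2$ | 2.481 | 2.395 | 2.290 |
| $\lambda_1$ | 0.0937 | 0.0932 | 0.0924 |
| $\lambda_2$ | 1.715 | 1.660 | 1.592 |
| $\lambda_3+\lambda_4$ | −0.0188 | −0.0204 | −0.0223 |
| $Z_1$ | 0.1648 | 0.1585 | 0.1509 |
| $Z_6$ | 0.168 | 0.159 | 0.149 |
| $\lambda$ | 0.1626 | 0.1566 | 0.1492 |
| $\tan\beta$ | **0.603** | **0.600** | **0.596** |
| $m_h$ [GeV] | **124.6** | **125.7** | **127.0** |

No quartic coupling has been adjusted. The Higgs is light because $\tan\beta<1$ suppresses the large coupling $\lambda_2$ by $s_\beta^4\simeq0.07$.

### Accuracy

The series of Proposition 2 is formal. When $14n$ is close to an eigenvalue of $J$, inverting Eq. (6) produces large coefficients. We do not claim that the series can be summed at the physical couplings.

Its low orders have a meaning that does not depend on this. Truncate the β-functions at any finite loop order, and consider any trajectory with $\lambda_6=\lambda_7=0$ that tends to solution I as $\tau\to-\infty$. Its difference $\delta$ from the series truncated at degree $n$ satisfies

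$$
\frac{d\delta}{d\tau}=\Big(\frac{J}{14}+o(1)\Big)\delta+O(|q|^{n+1}).
$$

By Gershgorin's theorem, one exponent of $J/14$ in this sector is negative and the others exceed 5. The mode with negative exponent grows in the infrared and is excluded by $\delta\to0$. For $n\le4$ the other modes decay faster than the source. Hence $\delta=O(a^{n+1-\eta})$ for every $\eta>0$, and all these trajectories share the first four orders of the series.

The main numerical limitation is that $b_3=1$ is accidentally small. On the ray, the ratio of the two-loop QCD term to the one-loop term is $\varepsilon=1162a\simeq0.98$. We test its effect in three ways at $M=5$ TeV, where

$$
\delta m_h/\text{GeV}\simeq-2.1\,\delta Y+14\,\delta\rho_1+1.8\,\delta\rho_2+5.1\,(\delta w+\delta\rho_4).\tag{12}
$$

First, dropping the terms in $a$ from Eq. (9) and the loop terms from Eq. (10) gives $m_h=126.5$ GeV and $\tan\beta=0.64$. The complete next-to-leading correction to $m_h$ is thus $-0.8$ GeV.

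Second, Appendix A gives the second-order terms in $\varepsilon$ and $u_3$. The terms in $Y$ and $\rho_2$ are about six times smaller than at first order. The small coupling $\rho_4$ shows no such decrease, but it has little weight in Eq. (12). Together these terms shift $m_h$ by about $-0.8$ GeV.

Third, we resum $\varepsilon$. We keep the two-loop QCD term, treat everything else at one loop, and start on the ray at $\varepsilon=1$. With $\theta=\ln(\mu/M)/83$ and $x=1/(166kg_s^2)$, the gauge couplings obey

$$
\frac{g'^2(M)}{g'^2(\mu)}=\sigma\equiv1-\theta,\qquad \theta=\theta_L-x+\ln(1+x),\qquad\theta_L=1-\ln2 .
$$

The strong coupling has a pole at $\theta_L$, above $10^{14}$ GeV. The equation for $1/y^2$ is linear. With $E=[(1+x)/2]^8\sigma^{7/6}$, its solution is

$$
\frac1{Y(M)}=\frac9{14}\int_0^{\theta_L}E\,d\theta+E(\theta_L)\frac{g'^2(M)}{y^2(\theta_L)} .
$$

The last term is below 1% of the first if $y^2(\theta_L)>1$. The integral equals 0.0885, so $Y\simeq17.6$. The series in $\varepsilon$ gives 17.32 at first order and 17.55 at second order.

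The equations for $w$ and $\rho_4$ are nearly linear. In their damping terms we set $\lambda_2\simeq0.7y^2$ and freeze the small ratios. With $f=\int_\theta^{\theta_L}E\big/\int_0^{\theta_L}E$ this gives

$$
w\simeq-3\int_0^{\theta_L}\sigma^{-3.9}f^{1.13}d\theta\simeq-0.26,\qquad
\rho_4\simeq-\frac9{14}\int_0^{\theta_L}\sigma^{-4.1}f^{0.82}d\theta\simeq-0.08 .
$$

The first-order values are $-0.23$ and $-0.05$. Taking $\rho_2$ from its second-order series, the resummation shifts $m_h$ by about $-0.4$ GeV.

All three tests move $m_h$ by less than 1 GeV. We assign a truncation error of $\pm2$ GeV, which is an estimate and not a bound. The $\pm0.7$ GeV error on $m_t$ adds roughly 1 GeV.

### The remaining spectrum

The model is in the decoupling regime, with

$$
|\cos(\beta-\alpha)|\simeq Z_6v^2/M^2\lesssim1.2\times10^{-3}.
$$

The light Higgs couplings differ from their SM values by at most about 0.2%, well below current sensitivity. At tree level $H$, $A$ and $H^\pm$ are degenerate within a few GeV, so their oblique corrections are negligible. They decay mainly to third-generation quarks, with $\Gamma/M\simeq3y^2c_\beta^2/16\pi\simeq0.1$. Charged-Higgs effects in flavour observables are controlled by $(m_t\cot\beta/M)^2\lesssim0.01$, up to logarithms.

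Unlike Ref. [6], we have not run a spectrum generator or a likelihood analysis. We also do not study the cosmology of the adjoint fermions. They are stable at the renormalizable level, so they must decay through higher-dimensional operators or not be produced after inflation.

## 4 Conclusions

Reduction of couplings in the Type-II 2HDM can be both RG invariant and compatible with the top and Higgs masses. Four octet and four triplet Majorana fermions make the ray $g'^2:g^2:g_s^2=1:3:7$ invariant at one loop, and the measured couplings are close to it at a few TeV. Around this ray there are exactly two stable reductions with a massive top quark. Each is unique to all orders and has a $U(1)$-symmetric quartic potential.

Compared with Ref. [6], the covering theory is explicit, the relations include two-loop terms, and two candidates replace 509. The viable one gives

$$
\tan\beta\simeq0.60,\qquad m_h=125.7\pm2\ \text{GeV}\quad(M=5\ \text{TeV}),
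$$

and $m_h$ varies by only 2.4 GeV between $M=3$ and 10 TeV. The price is a discrete choice of new matter and a heavier second doublet. Broad, nearly degenerate Higgs bosons with enhanced top couplings, together with the adjoint fermions, would be the signature at a future hadron collider.

## A Two-loop coefficients and SM running

**Gauge couplings.** We use the two-loop 2HDM β-functions [18] with the adjoint contributions from the general formulae of Ref. [19]. They give $\mathcal Dg_i=g_i^3\big[b_i+k(\sum_jB_{ij}g_j^2-C_iy^2)\big]$, with

$$
B=\begin{pmatrix}104/9&6&44/3\\2&280/3&12\\11/6&9/2&166\end{pmatrix},\qquad C_i=\big(\tfrac{17}6,\tfrac32,2\big).
$$

The coefficients $c_i=g_i^2(\sum_jB_{ij}g_j^2-C_iy^2)/(7g'^4)$ take the values $(12.49,\,146.69,\,1145.70)$ at $q=0$, $\rho=\rho^*$.

**Yukawa and quartic couplings.** At two loops the adjoint fermions add

- $y\,(\frac{160}3g_s^4+4g^4)$ to $\beta_y$;
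- $40g^4\lambda_i-32g^6-\frac{32}3g^4g'^2$ to $\beta_{\lambda_i}$ for $i=1,2$;
- $40g^4\lambda_3-32g^6+\frac{32}3g^4g'^2$ to $\beta_{\lambda_3}$;
- $40g^4\lambda_4-\frac{64}3g^4g'^2$ to $\beta_{\lambda_4}$.

On the ray, with $\rho_{5,6,7}=0$, the complete coefficients are

$$
\begin{aligned}
\beta_Y^{(2)}={}&2Y\big[-2482.52+(\tfrac{2419}8-6\rho_2)Y-12Y^2+\tfrac32\rho_2^2+\rho_3^2+\rho_3\rho_4+\rho_4^2\big],\\
\beta_1^{(2)}={}&\Xi(\rho_1)-3QY,\\
\beta_2^{(2)}={}&\Xi(\rho_2)+(13+\tfrac{1925}3\rho_2-72\rho_2^2)Y-(\tfrac{1360}3+3\rho_2)Y^2+60Y^3,\\
\beta_3^{(2)}={}&248+\tfrac{195}2\Sigma+268\rho_3+61\rho_4+\Sigma(120\rho_3+58\rho_4)+2(\rho_3^2-\rho_4^2)+18(\rho_3-\rho_4)^2\\
&-(\rho_1^2+\rho_2^2)(15\rho_3+4\rho_4)-\Sigma(36\rho_3^2+16\rho_3\rho_4+14\rho_4^2)\\
&-12\rho_3^3-4\rho_3^2\rho_4-16\rho_3\rho_4^2-12\rho_4^3\\
&+\big[-\tfrac{113}2+\tfrac{1925}6\rho_3-12\rho_2(3\rho_3+\rho_4)-12\rho_3^2-6\rho_4^2\big]Y-\tfrac{27}2\rho_3Y^2,\\
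\beta_4^{(2)}={}&-\tfrac{855}2+15\Sigma+6\rho_3+158\rho_4+\rho_4(4\Sigma+112\rho_3+62\rho_4)\\
&-\rho_4\big[7(\rho_1^2+\rho_2^2)+20\Sigma w+28\rho_3(\rho_3+\rho_4)\big]\\
&+\big[63+\tfrac{1925}6\rho_4-12\rho_4(\rho_2+w)\big]Y-\tfrac{27}2\rho_4Y^2,
\end{aligned}
$$

where

$$
\begin{aligned}
\Xi(r)={}&-\tfrac{359}2+359r+180r^2-78r^3+140\rho_3+85\rho_4+2Q+18w^2\\
&-r(20\rho_3^2+20\rho_3\rho_4+12\rho_4^2)-16\rho_3^3-24\rho_3^2\rho_4-32\rho_3\rho_4^2-12\rho_4^3 .
\end{aligned}
$$

For the second-order terms quoted in Sec. 3, put $u=u_3$ and $u_2=0$, and keep only $B_{33}$ at two loops. Then $d\varepsilon/d\tau=\varepsilon$ and $du/d\tau=(1+u)[u+\varepsilon(1+u)^2]$. Write

$$
\rho=\rho^*+U_3u+P_\varepsilon\varepsilon+P_{uu}u^2+P_{u\varepsilon}u\varepsilon+P_{\varepsilon\varepsilon}\varepsilon^2+\dots
$$

Let $T_{uu}$, $T_{u\varepsilon}$ and $T_{\varepsilon\varepsilon}$ be the coefficients of $u^2$, $u\varepsilon$ and $\varepsilon^2$ in $F$ evaluated on the first-order solution. The reduction equations give

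$$
\begin{aligned}
(J-14)P_\varepsilon&=14U_3,&(J-28)P_{uu}&=14U_3-T_{uu},\\
(J-28)P_{u\varepsilon}&=42U_3+28P_{uu}-T_{u\varepsilon},&(J-28)P_{\varepsilon\varepsilon}&=14P_{u\varepsilon}-T_{\varepsilon\varepsilon}.
\end{aligned}
$$

**Table 2.** Coefficients for solution I.

| | $Y$ | $\rho_1$ | $\rho_2$ | $w$ | $\rho_4$ |
|---|---|---|---|---|---|
| $\beta^{(2)}$ | −49085 | 115.5 | 19082 | 3261 | 845.6 |
| $(J-14)U_2$ | 213.5 | −25.38 | 246.71 | −90.52 | −12.35 |
| $(J-14)U_3$ | 1771.3 | 0 | 0 | 0 | 0 |
| $(J-14)A$ | 273945 | 1067 | 125932 | 2501 | 2221 |
| $P_\varepsilon$ | 1.506 | 0.001 | 1.278 | 0.119 | 0.077 |
| $P_{uu}$ | 0.215 | 0.017 | 0.180 | −0.623 | −0.432 |
| $P_{u\varepsilon}$ | 3.326 | 0.003 | 2.820 | −0.107 | −0.234 |
| $P_{\varepsilon\varepsilon}$ | 0.229 | 0.000 | 0.215 | −0.030 | −0.090 |

**SM running.** Table 3 integrates the two-loop SM equations [20] in $t=\ln(\mu/m_Z)$. Its first row is the 2024 data set of Ref. [17], converted to our normalizations. The slopes are listed so that the integration can be checked with Simpson's rule. The inputs of Table 1 follow by interpolation.

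**Table 3.** Running SM couplings.

| $t$ | $g'^2$ | $g^2$ | $g_s^2$ | $y_{\rm SM}^2$ | $\lambda_{\rm obs}$ | $d\ln y_{\rm SM}^2/dt$ | $d\lambda_{\rm obs}/dt$ |
|---|---|---|---|---|---|---|---|
| 0 | 0.12764 | 0.42375 | 1.4697 | 0.9351 | 0.27927 | −0.12475 | −0.04509 |
| 1 | 0.12909 | 0.41692 | 1.2955 | 0.8321 | 0.23873 | −0.10941 | −0.03645 |
| 2 | 0.13058 | 0.41028 | 1.1586 | 0.7504 | 0.20556 | −0.09768 | −0.03022 |
| 3 | 0.13209 | 0.40383 | 1.0482 | 0.6839 | 0.17779 | −0.08843 | −0.02554 |
| 4 | 0.13365 | 0.39756 | 0.9572 | 0.6284 | 0.15416 | −0.08096 | −0.02189 |
| 5 | 0.13523 | 0.39148 | 0.8809 | 0.5814 | 0.13378 | −0.07480 | −0.01897 |

In our normalization, Ref. [20] gives $\partial\lambda(m_t)/\partial m_h=0.00412\ \text{GeV}^{-1}$. Evolving this with the linearized equation for $\lambda$ gives $S=0.0050$, $0.0051$ and $0.0052\ \text{GeV}^{-1}$ at 3, 5 and 10 TeV.
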